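\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremOne}{Theorem \ref{thm:main}}
\newtheorem*{theoremTwo}{Theorem \ref{thm:dichotomy}}
\newtheorem*{theoremThree}{Theorem \ref{thm:example}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SRM}{SRM}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
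\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\phi}{\varphi}
\renewcommand{\setminus}{\smallsetminus}

\title[Recursive spectra of model complete theories]{Recursive spectra of model complete almost strongly minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the recursive spectra of model complete almost strongly minimal theories in finite signatures. They are exactly $[0,\alpha)$ for $\alpha\in\omega+2$, $[0,n]\cup\set{\omega}$ for $n\in\omega$, and $\set{\omega}$. The list is the same in arbitrary signatures if the theory is not locally modular. In particular, none of the 4 sets left open by Andrews and Mermelstein is the spectrum of a model complete flat strongly minimal theory.

Almost strong minimality is needed: we build a model complete uncountably categorical theory in a finite signature whose spectrum is $\set{1}$.
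\end{abstract}

\maketitle

\section{Introduction}

A complete theory may have some countable models which can be presented recursively and others which cannot. For an uncountably categorical theory $T$, a single set records which are which. If $T$ is not $\aleph_0$-categorical, then by Baldwin and Lachlan \cite{BL} its countable models form a chain $\M_0\prec\M_1\prec\cdots\prec\M_\omega$, and its \emph{spectrum} $\SRM(T)$ consists of the indices of the recursively presentable ones. The problem of describing the possible spectra goes back to Goncharov \cite{Go}. One source of difficulty is that recursive presentability need not pass to elementary submodels. For instance, $[1,\omega]$ and $\set{1}$ are spectra \cite{KNS,Ni}.

Restrictions on spectra have mostly been found one geometry at a time. In finite signatures, Andrews and Medvedev \cite{AMed} proved that only $\emptyset$, $\set{0}$ and $\omega+1$ can occur for disintegrated strongly minimal theories and for modular strongly minimal groups. Hrushovski's flat theories \cite{Hr93} behave differently. Andrews \cite{A1,A2} and Andrews and Mermelstein \cite{AM19} used them to realize infinitely many spectra by model complete theories in finite signatures. Andrews and Mermelstein \cite{AM21} then showed that these examples account for all spectra of model complete flat strongly minimal theories, with the possible exceptions of $\set{1}$, $\set{2}$, $\set{0,2}$ and $\set{1,2}$. Their proof uses flatness to generate an infinite set from a finite one by iterating a single algebraic formula.

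Here we rule out the four exceptions and remove the assumption of flatness. In a finite signature, no assumption on the geometry remains.

\begin{theorem}\label{thm:main}
Let $T$ be a model complete almost strongly minimal theory, and suppose that some reduct of $T$ to a finite signature is not $\aleph_0$-categorical. Then $\SRM(T)$ is one of
\begin{itemize}
\item $[0,\alpha)$ for $\alpha\in\omega+2$, \ $[0,n]\cup\set{\omega}$ for $n\in\omega$, \ $\set{\omega}$.
\end{itemize}
Moreover, this is the exact list of spectra for each of the following classes of model complete theories:
\begin{enumerate}[(a)]
\item the almost strongly minimal, non-$\aleph_0$-categorical theories in finite signatures;
\item the almost strongly minimal theories which are not locally modular;
\item the flat strongly minimal theories.
\end{enumerate}
\end{theorem}

The sets on the list are realized in the papers cited above, so our task is to exclude all others. In place of flatness we use the following dichotomy, which involves neither recursion theory nor model completeness.

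\begin{theorem}\label{thm:dichotomy}
Let $T$ be almost strongly minimal, with strongly minimal set $D$ and prime model $\M_0$. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item Every reduct of $T$ to a finite signature is $\aleph_0$-categorical.
\item Some $\M_0$-definable graph of bounded degree on $D$ has an infinite connected component in every proper elementary extension of $\M_0$.
\end{enumerate}
\end{theorem}

The infinite component is already present in $\M_1$, and this is what settles the low-dimensional cases left open in \cite{AM21}. If there is no such component, counting edges shows that $D$ is unimodular, and so locally modular by a theorem of Hrushovski \cite{Hr92}. From there we reach (i) by analyzing finite covers. Theorem \ref{thm:main} makes no claim about theories satisfying (i).

Finally, we show that ``almost strongly minimal'' cannot be weakened to ``uncountably categorical'' in either (a) or (b).

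\begin{theorem}\label{thm:example}
There is a model complete uncountably categorical theory $T$ in a finite signature, with an algebraically closed field as a strongly minimal set, such that $\SRM(T)=\set{1}$.
\end{theorem}

The recursion theory needed for Theorem \ref{thm:main} is in section \ref{sec:strategy}. Sections \ref{sec:components} and \ref{sec:covers} are purely model theoretic and prove Theorem \ref{thm:dichotomy}. We combine them in section \ref{sec:consequences}, and prove Theorem \ref{thm:example} in section \ref{sec:example}.

\section{Background}

Theories are complete, and signatures are recursive and relational. When we mention a function, its graph is what belongs to the signature. In a recursive model of a model complete theory, every relation definable with parameters is recursive, since it and its complement are existentially definable. This is not uniform in the formula.

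\begin{definition}[Baldwin \cite{Ba}]
A theory $T$ is \emph{almost strongly minimal} if it has a prime model $\M_0$, and there are a tuple $\bar c\in\M_0$ and a $\bar c$-definable strongly minimal set $D$ so that $\N=\acl(\bar c\cup D(\N))$ for every $\N\succeq\M_0$.
\end{definition}

Such a theory is uncountably categorical. Suppose that it is not $\aleph_0$-categorical. Then $D(\M_0)$ has finite dimension over $\bar c$, and $D(\M_k)$ has dimension $k$ over $\M_0$ \cite{BL}. So for finite $k$ there are a finite tuple $\bar b$ and an element $g\in D$ with
\[
\M_k=\acl(\bar b),\qquad \M_{k+1}=\acl(\bar b,g),\qquad g\notin\M_k .
\]
We call $T$ locally modular if $D$ is. This is equivalent to $T$ being one-based, so it is unaffected by naming parameters. As in \cite{AM21}, flat theories are taken to be non-disintegrated. The only other property of them we use is that they interpret no infinite group \cite{Hr93}.

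The next two facts can be found in \cite{Pi}. For $\bar a$ algebraic over $A$, we write $\mult(\bar a/A)$ for the number of realizations of $\tp(\bar a/A)$.

\begin{fact}[Hrushovski \cite{Hr92}; see also \cite{KP}]\label{fact:unimodular}
Let $D$ be a $\emptyset$-definable strongly minimal set. Suppose that $D$ is \emph{unimodular}: whenever $\bar a$ and $\bar b$ are independent tuples from $D$ with $\acl(\bar a)=\acl(\bar b)$, we have $\mult(\bar a/\bar b)=\mult(\bar b/\bar a)$. Then $D$ is locally modular.
\end{fact}

\begin{fact}[Hrushovski \cite{Hr87}, Hrushovski--Pillay \cite{HP}]\label{fact:groups}
Let $T$ be almost strongly minimal and locally modular. If $D$ is not disintegrated, then $T$ interprets, with parameters, a strongly minimal group in definable finite-to-finite correspondence with $D$. Any strongly minimal group $G$ interpretable over $\M_0$ is abelian and has these properties:
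\begin{enumerate}
\item Each $\M_0$-definable subset of $G^n$ is a Boolean combination of cosets $h+H$, where $h\in G(\M_0)^n$ and $H$ is a connected $\M_0$-definable subgroup.
\item The connected $\M_0$-definable subgroups of $G^2$ of rank 1 which project onto the first coordinate induce a division ring $\Lambda$ of endomorphisms of $G/G(\M_0)$. Algebraic dependence over $\M_0$ in $G$ coincides with $\Lambda$-linear dependence in this quotient.
\end{enumerate}
\end{fact}

We also need a chain condition. The $\aleph_0$-categorical $\omega$-stable structures have nice enumerations in the sense of Ahlbrandt and Ziegler (\cite{AZ,Hr89}; see \cite[Section 4.1]{CH}). By Camina and Evans \cite[Theorem 2.4]{CE}, this has the following consequence.

\begin{fact}\label{fact:noetherian}
Let $\mathcal X$ be a countable, $\aleph_0$-categorical, $\omega$-stable structure, and let $W$ be a finite disjoint union of $\emptyset$-definable sets of tuples from $\mathcal X$. Let $\FF$ be a finite field and $\FF[W]$ the vector space with basis $W$. Then every $\Aut(\mathcal X)$-invariant subspace of $\FF[W]$ is spanned by finitely many orbits.
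\end{fact}

\section{The strategy for going down}\label{sec:strategy}

In this section $T$ is model complete, almost strongly minimal and not $\aleph_0$-categorical. We fix a recursive copy $\N=\acl(\bar b,g)$ of $\M_{k+1}$ and try to present its submodel $\M=\acl(\bar b)\cong\M_k$. The plan is that of Andrews and Mermelstein, and the first two lemmas extend \cite[Section 3]{AM21} beyond strongly minimal theories.

\begin{lemma}\label{lem:delta2}
$\M$ is a $\Delta^0_2$ subset of $\N$.
\end{lemma}
\begin{proof}
By model completeness, $d\in\acl(\bar a)$ if and only if $d$ satisfies an existential formula over $\bar a$ which has finitely many solutions. This is a $\Sigma^0_2$ condition on $(d,\bar a)$. So it suffices to see that $z\notin\M$ if and only if $g\in\acl(\bar b,z)$. If $z\in\M$, then $g\notin\M=\acl(\bar b,z)$. Conversely, if $g\notin\acl(\bar b,z)$, then $g$ and $z$ are independent over $\bar b$. Since $z\in\acl(\bar b,g)$, this gives $z\in\acl(\bar b)$.
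\end{proof}

\begin{lemma}\label{lem:down}
If $D(\M)$ contains an infinite $\Sigma^0_1$ set $A$, then $\M$ has a recursive copy.
\end{lemma}
\begin{proof}
By compactness, there is a formula $\theta(y,\bar x)$ over $\bar c$, with $\bar x$ ranging over $D$, which has finitely many solutions $y$ for each $\bar x$ and at least one solution $\bar x$ for each $y$. Fix an enumeration $(A_s)$ of $A$ and a recursive approximation $(M_s)$ to $\M$. We may assume that $M_s$ contains $A_s$ and all numbers above $s$.

At stage $s$ we have a finite initial segment $B_s$ of $\omega$, an injection $f_s:B_s\to\N$, and finitely many \emph{commitments}. These are statements about tuples from $B_s$ which $f_s$ makes true, and they are never withdrawn. Each is a literal or an instance of $D$, $\neg D$ or $\theta$. Every $u\in B_s$ is committed to $D(u)$, in which case we call it a \emph{$D$-element}, or else to $\neg D(u)$ and to $\theta(u,\bar v)$ for some $D$-elements $\bar v$. We begin with $B_0=\emptyset$. Call $u$ \emph{suspect} at stage $s$ if $f_s(u)\notin M_s$.

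If nothing is suspect, we \emph{extend}. Take the least $y\in M_s\setminus\ran(f_s)$ and find $\bar x$ with $\theta(y,\bar x)$. Add preimages for those entries of $y\bar x$ which lack one. Commit to this instance of $\theta$, and to all true instances in $B_{s+1}$ of $D$, of $\neg D$, and of literals in the first $s$ symbols.

If some $D$-element is suspect, let $u$ be the least one. A \emph{repair} is an injection $f:B_s\to\N$ which satisfies the commitments, agrees with $f_s$ on the elements that are not suspect, and has $f(u)\in A_s$. If there is a repair with range below $s$, we take it as $f_{s+1}$. In every other case we change nothing. The construction is recursive because $D$ and $\theta$ define recursive relations on $\N$.

We show by induction that $f_s(u)$ converges to a member of $\M$ for each $D$-element $u$. Go to a stage after which no smaller $D$-element is suspect. If $f_s(u)$ changes later, it moves into $A_s$, and then $u$ is never suspect again. So $f_s(u)$ converges. Suppose the limit is outside $\M$. From some stage on, $u$ is the least suspect $D$-element, and we neither extend nor repair. Eventually the suspect elements are exactly those mapped outside $\M$. Consider all injections $f$ which satisfy the commitments and agree with $f_s$ on the other elements. Their values $f(u)$ form an $\M$-definable subset of $D$. It contains $f_s(u)\notin\M$, so it is cofinite in $D$ and meets $A$. Thus we eventually find a repair, a contradiction.

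Any other $u$ is committed to some $\theta(u,\bar v)$. Once $f_s(\bar v)$ has converged, $f_s(u)$ stays in a fixed finite subset of $\M$. So $u$ is suspect only finitely often, and $f_s(u)$ also converges in $\M$.

It follows that we extend infinitely often. Hence the commitments give the atomic diagram of a recursive structure $\B$, and $\lim_s f_s$ embeds $\B$ into $\M$. To see that it is onto, let $y\in\M$. Suppose that all smaller members of $\M$ are permanently in the range, and that the approximation has settled up to $y$. After the next extension $y$ is in the range, and its preimage is never suspect again.
\end{proof}

The set $A$ will come from a definable graph. The case division in the next proof is the one used for formula-closures in \cite[Section 5]{AM21}.

\begin{lemma}\label{lem:sigma1}
Suppose that some $\M_0$-definable graph of bounded degree on $D$ has an infinite component in some elementary extension of $\M_0$. Then $D(\M)$ contains an infinite $\Sigma^0_1$ set.
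\end{lemma}
\begin{proof}
The edge relation and the finitely many relations ``$x$ has exactly $j$ neighbors'' are recursive in $\N$. So we can compute the full list of neighbors of any vertex. Therefore each component is $\Sigma^0_1$, and so is the set of vertices with a finite component.

The component of an element of $D(\M)$ is contained in $\M$, so we are done if one of these is infinite. Suppose they are all finite. Whether the component of $a$ is infinite depends only on $\tp(a/\M_0)$. It is not infinite for $a\in\M_0$, so it must be infinite for $a$ generic over $\M_0$, and in particular for all $a\in D(\N)\setminus\M$. Then $D(\M)$ is the set of vertices with a finite component, so it is itself $\Sigma^0_1$.
\end{proof}

\section{Theories with finite components}\label{sec:components}

We now study the theories to which Lemma \ref{lem:sigma1} does not apply. In this section and the next, $T$ is any almost strongly minimal theory. We name the elements of $\M_0$ by constants and work in a countable saturated model $\UU$ of the resulting theory. Definable sets may lie in finitely many sorts of $\UU^{\mathrm{eq}}$. They are definable over $\M_0$ unless we mention other parameters.

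\begin{definition}
$T$ has \emph{finite components} if every definable graph of bounded degree on $D$ has only finite components in $\UU$.
\end{definition}

By saturation, the components of each such graph then have bounded size.

\subsection{Unimodularity}

\begin{lemma}\label{lem:unimodular}
If $T$ has finite components, then $T$ is locally modular.
\end{lemma}
\begin{proof}
We check the hypothesis of Fact \ref{fact:unimodular}. First let $a,b\in D$ be non-algebraic and interalgebraic over a tuple $\bar d$. Put $k=\mult(b/a\bar d)$ and $l=\mult(a/b\bar d)$. We claim that $k=l$.

Choose $\phi(x,y,\bar z)$ so that $\phi(a,y,\bar d)$ isolates $\tp(b/a\bar d)$ and $\phi(x,b,\bar d)$ isolates $\tp(a/b\bar d)$. View $\phi(x,y,\bar d)$ as a directed graph on $D$. By strengthening $\phi$, we may assume that for any value of $\bar z$ all out-degrees are at most $k$ and all in-degrees are at most $l$. Since $a$ and $b$ are generic over $\bar d$, there is an $m$ so that all but at most $m$ vertices have out-degree exactly $k$ and in-degree exactly $l$. This is a first order property of $\bar d$, so some $\bar d'\in\M_0$ also has it.

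In the graph given by $\bar d'$, the exceptional vertices lie in $\M_0$, and so do all neighbors of elements of $\M_0$. Hence the component $C$ of a vertex outside $\M_0$ has no exceptional vertex. By assumption $C$ is finite. Counting its edges gives $k|C|=l|C|$, which proves the claim.

Now let $\bar a$ and $\bar b$ be bases of the same closed set. By exchange, there are bases $\bar a=\bar a_0,\dots,\bar a_n=\bar b$ in which consecutive terms differ, as sets, by replacing at most one element. Let $\bar e$ be their concatenation. The claim gives $\mult(\bar a_{i+1}/\bar a_i)=\mult(\bar a_i/\bar a_{i+1})$. Multiplying by $\mult(\bar e/\bar a_i\bar a_{i+1})$, we get $\mult(\bar e/\bar a_i)=\mult(\bar e/\bar a_{i+1})$. Thus $\mult(\bar e/\bar a)=\mult(\bar e/\bar b)$, and dividing by $\mult(\bar e/\bar a\bar b)$ gives $\mult(\bar b/\bar a)=\mult(\bar a/\bar b)$.
\end{proof}

Together with section \ref{sec:strategy}, this already suffices for classes (b) and (c) of Theorem \ref{thm:main}. The remaining work concerns locally modular theories.

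\subsection{Tame sets}

\begin{definition}
A definable set $X$ is \emph{tame} if for each finite family $\Delta$ of definable relations on $X$, the structure $(X,\Delta)$ is finite or $\aleph_0$-categorical. Equivalently, $\Aut(X,\Delta)$ has finitely many orbits on $X^n$ for each $n$.
\end{definition}

\begin{observation}\label{obs:dcl}
A definable subset of a tame set is tame. If $X$ is tame and $Y\subseteq\dcl(X)$ is definable, then $X\cup Y$ is tame.
\end{observation}
\begin{proof}
The first statement is immediate. For the second, compactness covers $Y$ by the images of finitely many definable partial functions on powers of $X$. So any $(X\cup Y,\Delta)$ with $\Delta$ finite is interpretable in some $(X,\Delta')$ with $\Delta'$ finite.
\end{proof}

In the next proof we use two familiar descriptions of definable sets, by mutually algebraic formulas (compare \cite{GHLLM}) and by abelian structures (compare \cite{AMed}).

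\begin{lemma}\label{lem:base}
If $T$ has finite components, then there is a tame set $X$ with $\UU\subseteq\acl(X)$.
\end{lemma}
\begin{proof}
\noindent\underline{Case 1}: $D$ is disintegrated. We show that $D$ is tame. Call a definable relation on $D$ \emph{mutually algebraic} if fixing any one coordinate leaves finitely many solutions. This includes all unary relations.

Split a tuple from $D$ into its algebraic entries and the interalgebraicity classes of the other entries. The classes are independent, and types over $\M_0$ are stationary. So the type of the tuple is determined by this partition and the types of the pieces. Each class satisfies a mutually algebraic formula, which stays mutually algebraic when strengthened. Hence the partition and the types of the pieces are determined by the mutually algebraic relations which hold of subtuples. By compactness, every definable relation on $D$ is a Boolean combination of mutually algebraic ones.

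Given a finite family $\Delta$ of mutually algebraic relations, join two elements when they occur together in a tuple satisfying one of them. This graph has bounded degree, so its components have bounded size. Thus $(D,\Delta)$ is a disjoint union of finite structures of finitely many isomorphism types, and is $\aleph_0$-categorical.

\smallskip
\noindent\underline{Case 2}: $D$ is not disintegrated. By Lemma \ref{lem:unimodular} and Fact \ref{fact:groups}, some parameters define a group and a relation between it and $D$ which has bounded fibers and omits boundedly many points on each side. This is a first order property of the parameters, so we may take them in $\M_0$. The resulting group has Morley rank 1. Let $G$ be its connected component. Then $G$ is strongly minimal and $\UU\subseteq\acl(G)$. We show that $G$ is tame.

Definable graphs of bounded degree on $G$ have finite components. Indeed, an infinite component would leave an infinite connected set after the omitted points are deleted. We would then get an infinite component in $D$ by joining elements which correspond to equal or adjacent vertices.

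For nonzero $\lambda\in\Lambda$, let $E_\lambda\leq G^2$ be the connected subgroup inducing $\lambda$. It gives a graph of bounded degree, so $\lambda$ has finite orbits on $G/G(\M_0)$, and hence finite order. By Jacobson's commutativity theorem, $\Lambda$ is a field algebraic over some $\FF_p$. We will repeatedly use that a definable homomorphism on a connected group is zero if its generic value is algebraic. For example, $pG=0$.

Fix connected definable subgroups $H_1,\dots,H_m$ of powers of $G$. By Fact \ref{fact:groups}(1), it suffices to show that $(G,+,H_1,\dots,H_m)$ is $\aleph_0$-categorical. For each $i$, choose equations generating the $\Lambda$-linear relations which a generic point of $H_i$ satisfies modulo $G(\M_0)$. Their solution space has dimension equal to the rank of $H_i$. Let $\FF\subseteq\Lambda$ be a finite field containing all the coefficients.

Let $C$ be the subgroup generated by the component of $0$ in the graph $\bigcup_{\lambda\in\FF^\times}E_\lambda$. It is finite since $pG=0$. Suppose $\lambda\in\FF^\times$ and $(c,y)\in E_\lambda$ with $c\in C$. Write $c$ as a sum of elements $c_j$ of the component and choose $(c_j,y_j)\in E_\lambda$. Then each $y_j$ lies in the component, and so does $y-\sum_j y_j$. So $y\in C$. Therefore $E_\lambda$ induces an endomorphism of $V=G/C$. These endomorphisms satisfy the axioms of an $\FF$-vector space modulo $V(\M_0)$, and so they satisfy them exactly.

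Let $\pi:G^n\to V^n$ be the quotient map. Call a subgroup of $V^n$ \emph{linear} if it is defined by homogeneous $\FF$-linear equations. A linear subgroup is definably isomorphic to a power of $V$, so it is connected. The group $\pi(H_i)$ satisfies the equations chosen for $H_i$ and has the same rank as the linear subgroup they define. So $\pi(H_i)$ is linear.

The class of definable subgroups with linear image is clearly closed under products and coordinate projections. It is also closed under intersections. For if $H$ and $H'$ have linear images $L$ and $L'$, then they have finite index in $\pi^{-1}(L)$ and $\pi^{-1}(L')$. So $\pi(H\cap H')$ has finite index in the connected group $L\cap L'$, and equals it.

Hence every subgroup of $G^n$ defined by a positive primitive formula in the structure $(G,+,H_1,\dots,H_m)$ lies between $\pi^{-1}(L)$ and its connected component, for one of the finitely many linear $L\leq V^n$. There are thus only finitely many such subgroups for each $n$. By Baur--Monk elimination for abelian structures, every formula is equivalent to a Boolean combination of positive primitive ones. So the structure is $\aleph_0$-categorical.
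\end{proof}

\section{Finite covers of tame sets}\label{sec:covers}

Our aim is to replace $\dcl$ by $\acl$ in Observation \ref{obs:dcl}. The difficulty is that finitely many relations on a cover induce infinitely many relations on its base. We must show that preserving finitely many of these is enough for a permutation of the base to lift. The methods come from the theory of finite covers of $\aleph_0$-categorical structures (see \cite{AZ,EMI}), but here we do not know in advance that the cover has many automorphisms.

\begin{definition}
Let $\Gamma$ be a finite group. A \emph{$\Gamma$-cover} of a definable set $B$ is a definable set $Z$ with a definable free right action of $\Gamma$ and a definable surjection $Z\to B$ whose fibers $Z_b$ are the orbits.
\end{definition}

\begin{lemma}\label{lem:cover}
If $X$ is tame and $Z$ is a $\Gamma$-cover of a definable set $B\subseteq\dcl(X)$, then $X\cup Z$ is tame.
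\end{lemma}

The proof is by induction on $|\Gamma|$ and occupies the next two subsections. By Observation \ref{obs:dcl}, we may assume that $\Gamma$ is nontrivial, that $B\subseteq X$, and that $Z$ is disjoint from $X$. If $\Gamma'$ is a proper nontrivial normal subgroup, we apply the inductive hypothesis to $Z/\Gamma'\to B$ and then to $Z\to Z/\Gamma'$. So we may assume that $\Gamma$ is simple.

Fix finitely many definable relations on $X\cup Z$. Two points of a fiber differ by a unique element of $\Gamma$. So our relations can be defined from the projection, the action, and finitely many relations $R\subseteq Z^r\times X^s$ whose $Z$-coordinates always lie in distinct fibers. An \emph{index} is a triple $u=(R,\bar b,\bar x)$, where $R$ is one of these relations, $b_1,\dots,b_r\in B$ are distinct, and $\bar x\in X^s$. We write
\[
R_u=\set{\bar z\in Z_{b_1}\times\dots\times Z_{b_r}: R(\bar z,\bar x)}.
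\]
A \emph{symmetry} is a permutation of $X\cup Z$ which preserves $X$, the projection, the action and each $R$. We must show that the symmetries have finitely many orbits on $n$-tuples. Since the fibers are finite, it is enough to show this for $n$-tuples from $X$.

\subsection{The abelian case}

Here $\Gamma$ is the additive group of a prime field $\FF$. Choose an arbitrary origin in each fiber. This identifies $Z$ with $B\times\FF$, and each $R_u$ with a subset of $\FF^r$. The class of $R_u$ under translation does not depend on the origins. It is a definable function of $u$ with finitely many values. Let $\Delta_0$ be a finite family of definable relations on $X$ which defines $B$ and this function.

Fix a representative of each translation class, and choose $t_u\in\FF^r$ which translates the representative onto $R_u$. Let $S_u\leq\FF^r$ be the group of translations preserving $R_u$. It depends only on the class. For $\sigma\in\Aut(X,\Delta_0)$ and $\beta:B\to\FF$, extend $\sigma$ to $Z$ by $(b,\gamma)\mapsto(\sigma b,\gamma+\beta(b))$. This is a symmetry if and only if, for every index $u$,
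\begin{equation}\label{eq:lift}
(\beta(b_1),\dots,\beta(b_r))\in t_{\sigma u}-t_u+S_u .
\end{equation}

Let $W$ be the set of pairs $(u,\chi)$ where $\chi\in\FF^r$ is orthogonal to $S_u$. Define linear maps $\partial:\FF[W]\to\FF[B]$ and $t:\FF[W]\to\FF$ by
\[
\partial(u,\chi)=\sum_{i=1}^r\chi_i\,b_i,\qquad t(u,\chi)=\chi\cdot t_u .
\]
Extending $\beta$ linearly, the conditions \eqref{eq:lift} say that $\beta\circ\partial=t\circ\sigma-t$. So a suitable $\beta$ exists exactly when $t\circ\sigma$ and $t$ agree on $\ker\partial$.

The structure $(X,\Delta_0)$ is finite or $\aleph_0$-categorical, and it is interpretable in an $\omega$-stable theory. The subspace $\ker\partial$ is invariant under its automorphisms. By Fact \ref{fact:noetherian}, there is a $k$ so that $\ker\partial$ is spanned by vectors with at most $k$ nonzero coordinates.

Changing the origins changes $t$ by a map of the form $\beta\circ\partial$. So the value of $t$ on an element of $\ker\partial$ can be computed from any choice of origins in the finitely many fibers involved. Therefore, for $c_1,\dots,c_k,e\in\FF$, the condition
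\[
\sum_j c_jw_j\in\ker\partial\quad\text{and}\quad t\Big(\sum_j c_jw_j\Big)=e
\]
on $w_1,\dots,w_k\in W$ is definable. These conditions amount to finitely many relations on $X$. Add them to $\Delta_0$ to form $\Delta_1$. Each $\sigma\in\Aut(X,\Delta_1)$ preserves $t$ on a spanning set of $\ker\partial$, so it extends to a symmetry. As $X$ is tame, this finishes the abelian case.

\subsection{The non-abelian case}

Now $\Gamma$ is non-abelian and simple. Let $\Gamma_b$ be the group of permutations of $Z_b$ which commute with the action of $\Gamma$. It is isomorphic to $\Gamma$ and acts regularly, and its centralizer in $\Sym(Z_b)$ consists of the maps $z\mapsto z\gamma$. For an index $u$, let $S_u\leq\Gamma_{b_1}\times\dots\times\Gamma_{b_r}$ be the stabilizer of $R_u$. This is the automorphism group of a finite structure definable over $u$, so each of its orbits on tuples is definable over $u$.

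A \emph{link} is a bijection $Z_{b_i}\to Z_{b_j}$, with $i\neq j$, whose graph is an orbit of some $S_u$. Let $\GG(b,b')$ be the set of bijections $Z_b\to Z_{b'}$ obtained by composing links and maps $z\mapsto z\gamma$. Each of these bijections is definable with parameters from $X$.

The family $\GG$ is definable. To see this, join $b$ to $b'$ when there is a link between their fibers. Since $X$ is tame, the components of this graph have diameter at most some $d$. Fix $b$, and call two members of $\bigcup_{b'}\GG(b,b')$ adjacent if they differ by composing with one generator. This graph is connected, and every vertex is within distance $d$ of the set $\GG(b,b)$, which has at most $|\Gamma|!$ elements. So $(2d+1)|\Gamma|!$ generators suffice to write any member of $\GG$.

Call a component of $B$ \emph{bad} if it contains a point $b$ such that either
\begin{itemize}
\item $b$ is one of the $b_i$ of an index $u$, and $S_u$ is not transitive on $Z_b$, or
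\item $\GG(b,b)$ contains a map which is not of the form $z\mapsto z\gamma$.
\end{itemize}
Let $B'$ be the union of the bad components and $B''=B\setminus B'$. These sets are definable. Let $Z'$ and $Z''$ be the parts of $Z$ over them.

\medskip
\noindent\textbf{Claim 1.} $X'=X\cup Z'$ is tame.

\begin{proof}
For $b\in B'$, some proper nonempty subset of $Z_b$ is definable with parameters from $X$. Links transfer this property, so we need only check it at a point witnessing badness. In the first case, take an orbit of $S_u$. In the second, the elements of $\Gamma_b$ commuting with the extra map form a proper subgroup, and we take one of its orbits.

Let $O\subsetneq Z_b$ be a minimal nonempty set definable with parameters from $X$. Each $O\gamma$ is equal to $O$ or disjoint from it, so $O$ is an orbit of a proper subgroup of $\Gamma$. By compactness, finitely many pairs of a formula $\phi(z,\bar x)$ and a proper subgroup $\Gamma'$ suffice to provide such an orbit for every $b\in B'$. For each pair, consider the triples $(b,\bar x,z)$ such that $\phi(Z_b,\bar x)$ is a $\Gamma'$-orbit containing $z$. They form a $\Gamma'$-cover of a definable subset of a power of $X$. By the inductive hypothesis, we can add these covers to $X$ one at a time and remain tame. The definable closure of the result contains $Z'$.
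\end{proof}

Let $\KK$ be the group of permutations of $X\cup Z$ which fix $X'$ pointwise, preserve each fiber, and commute with all members of $\GG$. For $b\in B''$, each element of $\Gamma_b$ commutes with $\GG(b,b)$, so it can be transported along $\GG$ unambiguously. Thus an element of $\KK$ is given by a free choice of an element of $\Gamma_b$ at one point $b$ in each component of $B''$.

\medskip
\noindent\textbf{Claim 2.} Every $\kappa\in\KK$ is a symmetry.

\begin{proof}
This is the usual argument about subdirect products of simple groups. Fix an index $u$, and let $N_j$ be the kernel of the action of $S_u$ on $Z_{b_j}$. Fix $i$ with $b_i\in B''$, so that $S_u/N_i\cong\Gamma_{b_i}$. Put $J=\set{j:N_j=N_i}$. For $j\in J\setminus\set{i}$, the orbits of $S_u$ on $Z_{b_i}\times Z_{b_j}$ are links. In particular, $b_j\in B''$.

For $j\notin J$ we have $N_j\not\subseteq N_i$, because the index of $N_j$ is at most $|\Gamma|$. By simplicity, $N_j$ maps onto $S_u/N_i$. If two normal subgroups map onto this perfect group, then so does their commutator, and hence their intersection. So $\bigcap_{j\notin J}N_j$ maps onto $S_u/N_i$.

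Thus some element of $S_u$ agrees with $\kappa$ on $Z_{b_i}$ and is trivial on the fibers outside $J$. Both it and $\kappa$ commute with the links coming from $u$, so they agree on all fibers in $J$. The sets $J$ partition the coordinates lying in $B''$. Multiplying the corresponding elements, we see that $\kappa$ acts on $Z_{b_1}\times\dots\times Z_{b_r}$ as an element of $S_u$.
\end{proof}

Let $b,b'$ lie in the same component of $B''$. Each $f\in\GG(b,b')$ conjugates $\GG(b,b)$ onto $\GG(b',b')$. So there is $\alpha_f\in\Aut(\Gamma)$ with $f(z\gamma)=f(z)\alpha_f(\gamma)$. The members of $\GG(b,b')$ are exactly the maps $z\mapsto f(z)\gamma$. Since $\Gamma$ has trivial center, distinct members have distinct $\alpha_f$. Also, exactly one member sends a given point of $Z_b$ to a given point of $Z_{b'}$.

Define the \emph{pattern} of a tuple $\bar z$ from $Z''$ by recording, for each $z_i,z_j$ over the same component, the automorphism $\alpha_f$ for the $f\in\GG$ with $f(z_i)=z_j$. There are finitely many patterns of each length. Tuples with the same projection and the same pattern are conjugate under $\KK$. By Claim 2, whether $R$ holds of $\bar z$ together with a tuple from $X'$ depends only on that tuple, the projection of $\bar z$, and the pattern of $\bar z$. So each $R$ is described by finitely many definable relations on $X'$.

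Let $\Delta$ consist of these relations, the sets $X$ and $B''$, the projection and action on $Z'$, and, for each $\alpha\in\Aut(\Gamma)$, the relation on $B''$ saying that $\alpha=\alpha_f$ for some $f\in\GG(b,b')$. We extend any $\sigma\in\Aut(X',\Delta)$ to $Z''$ as follows. In each component of $B''$, choose a point $b$ and a $\Gamma$-equivariant bijection $\tau:Z_b\to Z_{\sigma b}$. For $b'$ in that component, choose $f\in\GG(b,b')$ and take $f^*\in\GG(\sigma b,\sigma b')$ with $\alpha_{f^*}=\alpha_f$. Then use $f^*\tau f^{-1}$ on $Z_{b'}$.

The extension is $\Gamma$-equivariant and conjugates $\GG$ to itself over $B''$. Hence it preserves patterns, and so it is a symmetry. By Claim 1, this completes the proof of Lemma \ref{lem:cover}.\qed

\subsection{The dichotomy}

\begin{theoremTwo}
Let $T$ be almost strongly minimal. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item Every reduct of $T$ to a finite signature is $\aleph_0$-categorical.
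\item Some $\M_0$-definable graph of bounded degree on $D$ has an infinite connected component in every proper elementary extension of $\M_0$.
\end{enumerate}
\end{theoremTwo}
\begin{proof}
A definable graph uses finitely many symbols and parameters, and finite sets have finite algebraic closure in an $\aleph_0$-categorical structure. So (i) and (ii) cannot both hold.

Suppose a definable graph of bounded degree on $D$ has an infinite component in $\UU$. A vertex of that component is either in $\M_0$ or generic over $\M_0$. In both cases its type is realized in every proper elementary extension of $\M_0$, so (ii) holds.

Otherwise $T$ has finite components. Take $X$ from Lemma \ref{lem:base}. By compactness, $\UU$ is covered by finitely many definable families $(Y_b)_{b\in B}$, where $B$ is a definable subset of a power of $X$ and all sets in a family have the same finite size $m$. The pairs $(b,\bar y)$ such that $\bar y$ enumerates $Y_b$ form a $\Sym(m)$-cover of $B$. By Lemma \ref{lem:cover}, adding these covers to $X$ gives a tame set. Its definable closure contains $\UU$. So $\UU$ is tame by Observation \ref{obs:dcl}, which gives (i).
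\end{proof}

\section{Recursion theoretic consequences}\label{sec:consequences}

We can now pass from any finite-dimensional model to the ones below it.

\begin{theorem}\label{thm:down}
Let $T$ be a model complete almost strongly minimal theory with a reduct to a finite signature which is not $\aleph_0$-categorical. If $j<k<\omega$ and $\M_k$ has a recursive presentation, then so does $\M_j$.
\end{theorem}
\begin{proof}
It suffices to treat $j=k-1$. By Theorem \ref{thm:dichotomy}, the hypothesis of Lemma \ref{lem:sigma1} holds. So in a recursive copy of $\M_k$, the set $D(\M_{k-1})$ has an infinite $\Sigma^0_1$ subset. Now apply Lemma \ref{lem:down}.
\end{proof}

The proof relativizes, so every oracle which computes a copy of $\M_k$ also computes a copy of $\M_j$. The main theorem follows.

\begin{theoremOne}
For $T$ as in Theorem \ref{thm:down}, $\SRM(T)$ is one of
\begin{itemize}
\item $[0,\alpha)$ for $\alpha\in\omega+2$, \ $[0,n]\cup\set{\omega}$ for $n\in\omega$, \ $\set{\omega}$.
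\end{itemize}
This is the exact list of spectra for each of the classes (a), (b) and (c).
\end{theoremOne}
\begin{proof}
By Theorem \ref{thm:down}, $\SRM(T)\cap\omega$ is closed downwards. The subsets of $\omega+1$ with this property are the ones listed.

Theories in class (a) satisfy the hypothesis by definition. A theory in class (b) does not have finite components, by Lemma \ref{lem:unimodular}. So it falls under case (ii) of Theorem \ref{thm:dichotomy} and satisfies the hypothesis as well. A flat theory is not disintegrated and interprets no infinite group, so class (c) is contained in class (b) by Fact \ref{fact:groups}.

Conversely, every listed set is the spectrum of a strongly minimal theory in a finite signature, by \cite{A1,A2,AM19}. These theories are shown to be flat and model complete in \cite{AM19} and in the proof of \cite[Theorem 1]{AM21}. So they belong to all three classes.
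\end{proof}

\section{A theory where going down fails}\label{sec:example}

In Lemma \ref{lem:down}, each element has to be moved only finitely often. To prove Theorem \ref{thm:example}, we attach to a field a family of affine planes with no given origin. By repeatedly changing the intended origin of a plane, we keep a point in an opponent's model from ever settling.

\subsection{The theory}

There are four sorts $K,F,Y,Z$, given by unary predicates. The planes lie in $F$. The sort $Y$ holds existential witnesses, in the spirit of Marker's extensions \cite{Ma}. The sort $Z$ codes infinitely many predicates in a finite signature by lifting a permutation to a double cover, an idea related to the non-classical covers of \cite{HZ}. The basic axioms say:

\begin{enumerate}
\item $K$ is an algebraically closed field of characteristic 0.
\item $F$ maps onto $K$, and $K^2$ acts regularly on each fiber $F_a$.
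\item $Y$ maps onto $K^\times\times F$, and $(K,+)$ acts regularly on each fiber $Y_{\zeta,x}$.
\item $Z$ maps two-to-one onto $Y\times K^\times$. A permutation $s$ of $Z$ sends the fiber over $(y,t)$ to the fiber over $(y,\zeta t)$, where $y\in Y_{\zeta,x}$.
\item If $\zeta$ has finite order $m$ and $y\in Y_{\zeta,x}$, then $s^m$ either fixes all points over $\set{y}\times K^\times$ or moves them all. In the second case we call $y$ \emph{marked}.
\item Each $Y_{\zeta,x}$ has at most one marked point. Whether it has one depends only on $x$ and the order of $\zeta$. It has none unless that order is $2^e3^i$ and $x\in F_e$, for some $e,i\in\omega$.
\end{enumerate}

Let $\Psi_{e,i}$ be the set of $x\in F_e$ such that $Y_{\zeta,x}$ has a marked point for $\zeta$ of order $2^e3^i$. It is defined by an existential formula which can be found effectively from $e$ and $i$. For each $e$, the theory $T$ also contains one of the following:

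\begin{enumerate}[(A)]
\item $\Psi_{e,i}=F_e$ for all $i$.
\item $\Psi_{e,n}$ is a singleton $\set{o}$, $\Psi_{e,i}=o+C_i$ for $i<n$, and $\Psi_{e,i}=\emptyset$ for $i>n$. Here $n\geq1$ is a specified number, and the $C_i\subseteq K^2$ are specified sets definable in the field without parameters.
\end{enumerate}

\begin{lemma}\label{lem:theory}
However these choices are made, $T$ is complete, uncountably categorical and model complete. The sort $K$ is strongly minimal, and the field of $\M_k$ has transcendence degree $k$.
\end{lemma}
\begin{proof}
Every algebraically closed field of characteristic 0 is the field of a model. Conversely, take a model. Choose an origin in each $F_a$, using $o$ in case (B). Choose an origin in each $Y_{\zeta,x}$, using the marked point if there is one. In these coordinates, $F$, $Y$ and the marking are determined by the field. Over an orbit of $(y,t)\mapsto(y,\zeta t)$, the structure $(Z,s)$ is determined up to isomorphism by the marking of $y$ if the orbit is finite, and is unique if the orbit is infinite.

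So every isomorphism between the fields of two models extends to the models. This gives all the assertions except model completeness. For each fixed order of $\zeta$, axiom (5) makes being marked both existential and universal. Using this, all the axioms can be written in $\forall\exists$ form. So $T$ is model complete by Lindstr\"om's test \cite[Theorem 8.3.4]{Ho}.
\end{proof}

Let $L$ be a recursive copy of the algebraic closure of $\QQ(g)$, with $g$ transcendental. In $L$ we can decide whether an element is algebraic, and if so find its minimal polynomial. So we can recognize roots of unity and compute their orders.

\begin{lemma}\label{lem:presentation}
Suppose we have uniformly $\Sigma^0_1$ sets $\Psi_{e,i}\subseteq L^2$ which satisfy (A) or (B) for each $e$, with $L^2$ in the role of $F_e$. Then the corresponding theory $T$ has $1\in\SRM(T)$.
\end{lemma}
\begin{proof}
Take $K=L$, $F=L\times L^2$, $Y=L^\times\times F\times L$ and $Z=Y\times L^\times\times\mathbb{Z}/2\mathbb{Z}$. If $x\in F_e$ first enters $\Psi_{e,i}$ at stage $r$, mark $(\zeta,x,a)$ for each $\zeta$ of order $2^e3^i$, where $a$ is the $r$th element of $L$. The set of marked points is recursive. Put $s(y,t,\epsilon)=(y,\zeta t,\epsilon+1)$ if $y$ is marked and $t$ is the first element of its coset of $\langle\zeta\rangle$. Otherwise put $s(y,t,\epsilon)=(y,\zeta t,\epsilon)$. This is a recursive model of $T$.
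\end{proof}

\subsection{The construction}

We enumerate the sets for each $e$ separately, and drop $e$ from the notation. The enumeration runs in rounds $n=1,2,\dots$. In round $n$ we have an origin $o_n\in L^2$ and quantifier-free definitions over $\QQ$ of sets $C^n_0,\dots,C^n_n\subseteq K^2$ such that:
\begin{itemize}
\item $C^n_n=\set{0}$, and $C^n_0$ has dimension at most 1;
\item the points enumerated so far into $\Psi_i$ lie in $o_n+C^n_i$ for $i\leq n$, and there are none for $i>n$.
\end{itemize}
We begin with $o_1=0$ and $C^1_0=\emptyset$. While round $n$ lasts, we enumerate the points of $o_n+C^n_i$ in $L^2$ into $\Psi_i$, finitely many at each stage. So if round $n$ never ends, (B) holds.

To end round $n$, we must be given a finite $\QQ$-definable set $Q_n\subseteq K^2$ disjoint from $C^n_0$. We then take the first $n$ points of $L^2$. We put all of them into each $\Psi_i$ with $0<i<n$, and we put those outside $o_n+Q_n$ into $\Psi_0$.

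The finite set $P$ of points now in $\Psi_0$ is disjoint from $o_n+Q_n$. A nonzero vector is parallel to at most one rational direction, so we can find a nonzero $\delta\in\QQ^2$ with $P\cap(o_n+Q_n+L\delta)=\emptyset$. Set $o_{n+1}=o_n-g\delta$. Since $L$ has transcendence degree 1, we can find a nonzero polynomial over $\QQ$ whose zero set $V\subseteq K^2$ contains $P-o_{n+1}$. Put
\[
C^{n+1}_0=V\setminus(Q_n+K\delta),\qquad C^{n+1}_n=K\delta,\qquad C^{n+1}_{n+1}=\set{0},
\]
and $C^{n+1}_i=K^2$ for $0<i<n$. The conditions for round $n+1$ hold, by the choice of $\delta$ and because $\Psi_n$ so far contains at most the point $o_n=o_{n+1}+g\delta$. We have also arranged that
\begin{equation}\label{eq:disjoint}
(Q_n+C^{n+1}_n)\cap C^{n+1}_0=\emptyset .
\end{equation}

If every round ends, then (A) holds. This is clear for $i>0$. For $i=0$, note that $o_n+Q_n$ and $o_{n+1}+Q_{n+1}$ are disjoint, since $Q_n$ and $Q_{n+1}$ consist of algebraic points and $g\delta$ is not algebraic. So no point is withheld from $\Psi_0$ at the end of two consecutive rounds.

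It remains to say when rounds end. Let $(W_j)$ list the $\Sigma^0_1$ subsets of $\omega$, and let $(\B_j)$ list the partial recursive atomic diagrams in our signature. We say that $\B_j$ has \emph{shown} an existential statement once a witness to it has appeared.

\smallskip
\noindent\underline{Case $e=2j+1$}: Each time a new number enters $W_j$, end the current round $n$ with $Q_n=\emptyset$.

\smallskip
\noindent\underline{Case $e=2j$}: Wait until $\B_j$ shows that some element $x$ is in $F_e$, and fix this $x$. In round $n$, search for a finite $\QQ$-definable $Q_n$, disjoint from $C^n_0$, such that $\B_j$ has shown $x\in Q_n+\Psi_n$. When one is found, end the round with it, unless $\B_j$ has by then shown $x\in\Psi_0$.

\begin{theoremThree}
The resulting model complete uncountably categorical theory $T$ has $\SRM(T)=\set{1}$.
\end{theoremThree}
\begin{proof}
Lemma \ref{lem:presentation} gives $1\in\SRM(T)$.

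Suppose that $\B_j$ is a copy of $\M_0$, and let $e=2j$. If every round ends, then $\B_j$ never shows $x\in\Psi_0$, contrary to (A). So there is a last round $n$, and $\B_j$ satisfies (B) with the sets $C^n_i$ and some origin $o$. We claim that $x\notin\Psi_0$ in $\B_j$. If $n=1$, then $\Psi_0$ is empty. If $n>1$, then round $n-1$ ended, so $x\in o+Q_{n-1}+C^n_{n-1}$, and the claim follows from \eqref{eq:disjoint}. Thus $x-o\notin C^n_0$. The field of $\B_j$ is algebraic, so the conjugates of $x-o$ form a finite $\QQ$-definable set disjoint from $C^n_0$. Hence the search in round $n$ succeeds and the round ends, a contradiction.

Finally, suppose that $T$ has a recursive model whose field has transcendence degree at least 2. Fix $v\in K^2$ with algebraically independent coordinates. For any $w\in K^2$, the K\"ahler form
\[
(dw_1+\lambda\,dv_1)\wedge(dw_2+\lambda\,dv_2)\in\Omega^2_{K/\QQ}
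\]
is a quadratic polynomial in $\lambda$ with leading coefficient $dv_1\wedge dv_2\neq0$. It cannot vanish at all of $\lambda=0,1,2$. So one of $w$, $w+v$, $w+2v$ has algebraically independent coordinates, and lies in no $\QQ$-definable set of dimension at most 1.

Given $j$, search for an element $x\in F_{2j+1}$. If $W_j$ is infinite, then (A) holds, and $x$, $x+v$ and $x+2v$ all lie in $\Psi_{2j+1,0}$. If $W_j$ is finite, then (B) holds with $C_0$ of dimension at most 1, so one of the three does not. This makes $\set{j:W_j\text{ is infinite}}$ a $\Sigma^0_1$ set, which it is not. So no $k\in[2,\omega]$ belongs to $\SRM(T)$.
\end{proof}

\end{document}
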